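# Uniformly valid bootstrap likelihood ratio tests for variance components in nonlinear mixed effects models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We test that some variances of a mixed effects model are zero, when the covariance matrix of the other random effects may be singular or nearly so. The shrinked bootstrap of Guédon, Baey and Kuhn is consistent at each fixed parameter. We show that, in some linear models, every bootstrap with this property has asymptotic size close to one. We propose a tilted bootstrap of the same likelihood ratio statistic, with no shrinkage threshold. Its level converges to $\alpha$ uniformly over the null hypothesis, with error $O(N^{-1/2+\varepsilon})$ for $N$ individuals in smooth models. After a correction of that order, its null rejection probability is at most $\alpha$ for every $N$ and at least $\alpha-O(N^{-A})$ for every $A$. Exact equality is in general incompatible with nontrivial power. We also give power results and verifiable sufficient conditions.

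*Keywords:* Mixed effects model; Variance components; Boundary; Conditional bootstrap; Uniform validity; Similar test.

## 1 Introduction

Mixed effects models describe repeated measurements through parameters that are either shared by a population or drawn for each individual. Deciding which parameters must be random amounts to testing that some variances vanish. This hypothesis lies on the boundary of the parameter space, so the likelihood ratio statistic has a nonstandard limit (Self and Liang, 1987; Stram and Lee, 1994). Baey et al. (2019) found that limit in nonlinear models when the untested effects have an invertible covariance matrix.

To allow untested variances equal to zero, Guédon, Baey and Kuhn (2023), hereafter GBK, adapted the shrinkage of Andrews (2000) and Cavaliere et al. (2022). Their main theorem states that the bootstrap distribution converges to the limit law at each fixed parameter. It does not cover variances that are positive but small relative to the sample size. Bootstrap tests can fail near a boundary (Andrews and Guggenberger, 2010; Drton and Williams, 2011).

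Several remedies are known. Bonferroni critical values control the level but are generally conservative (McCloskey, 2017; Cavaliere et al., 2025). Score statistics can be made asymptotically pivotal up to the boundary (Ekvall and Bottai, 2022; Fan and Shi, 2023; Shedden and Ekvall, 2026). Approximate co-sufficient sampling bounds the level error for constrained estimators by perturbing the likelihood and sampling from a conditional density (Barber and Janson, 2022; Zhu and Barber, 2023). Concordet (2026) gives local limits under semidefinite rank constraints.

The closest works condition on a statistic that is sufficient under the null hypothesis (Lehmann and Romano, 2005, Chapter 4; Moreira, 2003). Ketz (2018) does so under coordinatewise bounds, using a one-step estimator. Tuvaandorj (2026) develops a conditional bootstrap of the likelihood ratio at regular points of the null model. We take the conditioning principle from these authors. Here the null parameter ranges over a semidefinite cone, and its eigenvalues may vanish at arbitrary rates.

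We prove uniform validity with a rate (Theorem 1), similarity to every order after a small correction (Theorem 2), and power properties (Theorem 3). Higher-order similar tests are classical in regular models (Pfanzagl, 1973), but we know of no counterpart of Theorem 2 with nuisance parameters on the boundary. Section 4 shows that the earlier bootstraps fail and that exact similarity is unattainable. Proofs are in the Appendix.

## 2 Proposed methodology

### 2.1 Mixed effects models

For $i\le N$ and $j\le J_i\le J$, we observe

$$y_{ij}=g(x_{ij},\beta,b_i)+\varepsilon_{ij},\qquad b_i\sim\mathcal N_p(0,\Gamma),\quad \varepsilon_{ij}\sim\mathcal N(0,\sigma^2),\tag{1}$$

where all the $b_i$ and $\varepsilon_{ij}$ are independent. The matrix $\Gamma$ is block diagonal for a fixed partition. This includes the diagonal and the unstructured cases.

Put $\psi=(\beta,\sigma^2)$ and $\theta=(\psi,\Gamma)$. These pairs form a Euclidean space of dimension $d$, with the Frobenius product on matrices. Let $K$ be the cone $\{\theta:\Gamma\succeq0\}$. The parameter space is $\Theta=K\cap\mathcal B$, where $\mathcal B$ is compact and convex, its interior meets $K$, and $\sigma^2>0$ on it.

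Let $f_i(y;\theta)$ be the marginal density of $y_i$, let $l_i=\log f_i(y_i;\cdot)$, and let $l=\sum_i l_i$. Our theorems use only these densities, so they also apply to other response distributions.

**Remark 1.** We differentiate in $\Gamma$, not in its Cholesky factor $\Lambda$. This is possible at singular $\Gamma$ (Proposition 1). If $\Lambda$ is unstructured and two variances vanish, the squares of two entries of its last row have the same score. The modified information matrix that GBK assume invertible is then singular. Our parametrization avoids this restriction.

### 2.2 Variance components testing

Fix a nonempty set of tested effects. Let $L$ be the subspace on which the corresponding rows and columns of $\Gamma$ vanish. Let $\pi$ be the orthogonal projection on $L$, and $\pi^\perp=\mathrm{Id}-\pi$. Then $K_0:=K\cap L=\pi K$.

We test $\theta\in\Theta_0=K_0\cap\mathcal B$ against $\theta\in\Theta$. With $\tilde\theta$ a maximizer of $l$ over $\Theta_0$, the statistic is $\mathrm{LRT}=2\{\sup_\Theta l-l(\tilde\theta)\}$.

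Let $e\in K\cap L^\perp$ have $\psi=0$, the tested variances equal to one, and all other entries zero. For a criterion $\ell$, define

$$M(\ell)=\begin{cases}2\{\sup_\Theta \ell-\ell(\tilde\theta)\}&\text{if this is positive},\\ N^{-1/2}\langle\nabla\ell(\tilde\theta),e\rangle&\text{otherwise.}\end{cases}$$

Thus $M=M(l)$ is the likelihood ratio statistic, with ties at zero broken by a score.

### 2.3 Testing procedure

**Algorithm 1 (tilted parametric bootstrap).**

1. Compute $\tilde\theta$ and $M$.
2. For $b=1,\dots,B$, draw a sample from the model at $\tilde\theta$, with log-likelihood $l^*=\sum_i l_i^*$. With $^+$ denoting the pseudo-inverse, put
$$\hat I^*=\frac1N\sum_i\nabla l_i^*(\tilde\theta)\nabla l_i^*(\tilde\theta)^T,\qquad a^*=\hat I^*\pi(\pi\hat I^*\pi)^+\{\nabla l(\tilde\theta)-\nabla l^*(\tilde\theta)\}.$$
Compute $M_b^*=M(l^\sharp)$, where $l^\sharp(\theta)=l^*(\theta)+\langle a^*,\theta\rangle$.
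3. Reject if $\hat p_B\le\alpha$, where $\hat p_B=[1+\#\{b:\min(M^*_b,\log^2N)\ge M\}]/(B+1)$.

The tilt gives $l^\sharp$ the observed score in the null directions. Each replicate needs one maximization instead of two. The truncation at $\log^2N$ is used only for consistency against distant alternatives. We write $\hat p=\mathrm{pr}^*\{\min(M^*,\log^2N)\ge M\}$ for the ideal p-value, where $\mathrm{pr}^*$ is conditional on the data.

## 3 Theoretical results

### 3.1 Notations and theoretical setting

The boundary of $\mathcal B$ is artificial. We therefore fix any compact set $\Theta^\circ\subset K\cap\operatorname{int}\mathcal B$ and put $\Theta_0^\circ=\Theta^\circ\cap L$. Nothing is assumed about the rank or the small eigenvalues of $\Gamma$, and individuals need not be identically distributed. Derivatives on $\Theta$ are understood to extend continuously to its boundary. Let $I_N(\theta)=N^{-1}\sum_iE_\theta\{\nabla l_i(\theta)\nabla l_i(\theta)^T\}$.

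**Assumption 1.** There is $c_0>0$ such that, for all large $N$ and all $\theta,\theta'\in\Theta$,
$$\sum_{i\le N}\int\{f_i^{1/2}(y;\theta)-f_i^{1/2}(y;\theta')\}^2dy\ge c_0N|\theta-\theta'|^2 .$$

For identically distributed individuals, this amounts to identifiability and invertibility of the Fisher information for $(\psi,\Gamma)$. We use either of two smoothness conditions.

**Assumption 2.** The $f_i$ are positive and $C^2$ on $\Theta$. Uniformly in $i$ and $\theta$, the expectation $E_\theta\sup_{\theta'}\{|\nabla l_i(\theta')|^4+|\nabla^2l_i(\theta')|^2\}$ is bounded, and $E_\theta\sup_{|\theta'-\theta|\le r}|\nabla^2l_i(\theta')-\nabla^2l_i(\theta)|\to0$ as $r\to0$.

**Assumption 3($k$).** The $f_i$ are positive and $C^k$ on $\Theta$, and $\sup_{i,\theta}E_\theta|\nabla^jf_i(y_i;\theta)/f_i(y_i;\theta)|^q<\infty$ for all $j\le k$ and all $q\ge1$.

### 3.2 Uniform validity of the bootstrap procedure

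Define
$$\Delta_N=\sup_{\theta\in\Theta_0^\circ}\ \sup_{0\le\alpha\le1}|\mathrm{pr}_\theta(\hat p\le\alpha)-\alpha|.$$

**Theorem 1.** *Suppose that Assumption 1 holds.*

*(i) Under Assumption 2, $\Delta_N\to0$.*

*(ii) Under Assumption 3(3), $\Delta_N=O(N^{-1/2+\varepsilon})$ for every $\varepsilon>0$.*

*(iii) For every $B$, $\alpha\in(0,1)$ and $\theta\in\Theta_0^\circ$, the probability $\mathrm{pr}_\theta(\hat p_B\le\alpha)$ is within $\Delta_N$ of $\lfloor\alpha(B+1)\rfloor/(B+1)$.*

The exponent $1/2$ cannot be improved for Algorithm 1 under these assumptions (Proposition 2). A small modification of the test, however, removes the error to every order.

**Theorem 2.** *Suppose that Assumption 1 holds, and Assumption 3($k$) for every $k$. For each $\alpha\in(0,1)$ there are randomized tests $\phi_N$ such that*
$$\sup_{y_1,\dots,y_N}|\phi_N-\mathbf 1(\hat p\le\alpha)|\le N^{-1/2+o(1)}$$
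*and, for every $A>0$, every $N$ and every $\theta\in\Theta_0^\circ$,*
$$\alpha-C_AN^{-A}\le E_\theta\phi_N\le\alpha ,$$
*where $C_A$ does not depend on $N$ or $\theta$.*

### 3.3 Power

**Theorem 3.** *Suppose that Assumption 1 holds, with Assumption 2 or 3(3). Let $\theta_N\in\Theta^\circ$ and $\alpha\in(0,1)$.*

*(i) If $\sqrt N|\pi^\perp\theta_N|\to\infty$, then $\hat p\to0$ in probability.*

*(ii) Suppose that one variance is tested, that it forms its own block, and that its value is $h/\sqrt N$. Let $\Sigma_N$ be its efficient information per individual at $\pi\theta_N$. The power is $\Phi(h\Sigma_N^{1/2}-z_{1-\alpha})+o(1)$. This is, up to $o(1)$, the largest power among tests whose null rejection probability tends to $\alpha$ uniformly on compact subsets of $K_0\cap\operatorname{int}\mathcal B$.*

*(iii) Suppose that $\alpha<1/2$, that $\theta_N\in\Theta_0^\circ$, and that the smallest eigenvalue of the untested covariance matrix is of larger order than $N^{-1/2}$. With probability tending to one, the test agrees with the oracle test comparing $\mathrm{LRT}$ with its exact $(1-\alpha)$-quantile under $\theta_N$. The same holds under contiguous alternatives.*

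### 3.4 Sufficient verifiable conditions for the assumptions

**Proposition 1.** *Consider model (1).*

*(i) Suppose that $g(x_{ij},\cdot,\cdot)$ and its derivatives up to order $2k$ are continuous and bounded by $Ce^{C|b|}$, uniformly in $i$, $j$ and $\beta$. Then Assumption 3($k$) holds.*

*(ii) Suppose also that $k\ge3$ and that the conditional mean of $y_i$ is $h(x_i,\beta+b_i)\in\mathbb R^J$, with $J>p$. Suppose that the $x_i$ lie in a compact set on which the bounds in (i) hold, that $h$ and its derivatives are jointly continuous, and that each $h(x,\cdot)$ is an embedding of $\mathbb R^p$. Then Assumption 1 holds.*

The criterion of GBK requires $g$ to be sublinear in $b$, whereas (i) allows exponential growth.

For example, consider the logistic curve $h_j(u)=e^{u_1}/[1+\exp\{-(t_j-u_2)e^{-u_3}\}]$ at fixed times $t_1<\dots<t_J$, with $J\ge4$. Condition (i) holds for every $k$. Moreover $1/h_j=a_0+a_1e^{-\kappa t_j}$, where $u\mapsto(a_0,a_1,\kappa)$ is a diffeomorphism onto $(0,\infty)^3$. The ratio
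$$\frac{1/h_2-1/h_3}{1/h_1-1/h_2}=\int_{t_2}^{t_3}e^{-\kappa t}dt\Big/\int_{t_1}^{t_2}e^{-\kappa t}dt$$
has a negative derivative in $\kappa$. Hence $h$ has a smooth left inverse and is an embedding. Theorems 1(ii), 2 and 3 thus hold in this model with no further hypothesis.

## 4 Counterexamples

**Theorem 4.** *Let $\alpha,\varepsilon\in(0,1)$. There are a linear mixed model with diagonal $\Gamma$, satisfying Assumptions 1 and 3($k$) for all $k$, and a point $\theta_0$ with $\Gamma=0$, such that each of the following level-$\alpha$ tests satisfies*
$$\liminf_N\sup_{\theta\in\Theta_0^\circ}\mathrm{pr}_\theta(\text{reject})\ge1-\varepsilon:$$

*(i) any bootstrap test based on $\mathrm{LRT}$ whose bootstrap distribution consistently estimates the limit law of $\mathrm{LRT}$ under $\theta_0$, including the shrinked bootstrap for any threshold with $N^{1/4}c_N\to\infty$;*

*(ii) the ordinary parametric bootstrap test from $\tilde\theta$.*

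Thus the conclusion of the main theorem of GBK is itself incompatible with uniform control of the level. The next result shows the limits of Theorems 1 and 2.

**Proposition 2.** *Among logistic mixed models satisfying Assumptions 1 and 3($k$) for all $k$:*

*(i) there is one in which $\Delta_N\ge cN^{-1/2}$ for some $c>0$;*

*(ii) there is one in which every test with rejection probability exactly $\alpha$ on $\Theta_0^\circ$ has power identically $\alpha$.*

## 5 Discussion

Conditioning the bootstrap on the restricted estimate and its score replaces the choice of a shrinkage threshold and makes the level uniform. Some limitations remain. The correction in Theorem 2 is obtained by duality, and we have no practical algorithm for it. Our assumptions concern derivatives in $\Gamma$, so they are not formally nested with those of GBK. In particular, our criterion for the rate uses six derivatives of $g$, where theirs uses four. We assume that likelihoods and scores are computed exactly, and we report no simulations.

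## Appendix: Supplementary material

Constants $C$, $c$ and the symbols $O(\cdot)$ are uniform in the parameter, and $N$ is large. We enlarge $\Theta^\circ$ slightly when needed.

### A.1 Uniform control of the log-likelihood

Put $\hat I(\theta)=N^{-1}\sum_i\nabla l_i(\theta)\nabla l_i(\theta)^T$.

**Lemma 1.** *Suppose that Assumption 1 holds, with Assumption 2 or 3(3). There are sequences $\rho\to\infty$ and $\delta,\nu,r\to0$, with*
$$\rho^{d+3}\delta\log(1/\delta)\to0,\qquad \sqrt N\,r/(\rho+\log^2N)\to\infty,$$
*for which the following holds for every $\theta\in\Theta$. The eigenvalues of $I=I_N(\theta)$ lie in $[4c_0,C]$, and $\|I_N(\theta')-I\|\le\delta$ when $|\theta'-\theta|\le r$. One can construct $Z\sim\mathcal N(0,I)$ jointly with the data so that, on a "good event" of probability at least $1-\nu$:*

- *(E1) $|Z|\le\rho$, $|N^{-1/2}\nabla l(\theta)-Z|\le\delta$ and $\|\hat I(\theta)-I\|\le\delta$;*
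- *(E2) $\|N^{-1}\nabla^2l(\theta')+I\|\le\delta$ when $|\theta'-\theta|\le r$;*
- *(E3) $l(\theta')-l(\theta)\le C\log N-c_0N|\theta'-\theta|^2$ for all $\theta'\in\Theta$.*

*Under Assumption 3($k$), $k\ge3$, one can take $\rho=N^\eta$, $r=\rho^2/\sqrt N$, $\delta=\rho^7/\sqrt N$ and $\nu=N^{-A}$, for any small $\eta>0$ and any $A$. One can then add:*

- *(E4) $|\nabla^jl(\theta')|\le N\rho^{j+1}$ for $1\le j<k$ and $|\theta'-\theta|\le r$.*

*Proof.* We refer to Assumption 3($k$) as the smooth case.

*Information.* The maps $\theta\mapsto\nabla f_i$, $\nabla^2f_i$ and $f_i\nabla l_i\nabla l_i^T$ are equicontinuous in $L^1$. In the smooth case they are Lipschitz, since their derivatives are bounded in $L^1$. Under Assumption 2, use $\|f_i(\theta')-f_i(\theta)\|_1\le C|\theta'-\theta|$ and
$$\|f_i(\theta')w(\theta')-f_i(\theta)w(\theta)\|_1\le E_\theta|w(\theta')-w(\theta)|+C\|f_i(\theta')-f_i(\theta)\|_1^{1/2}$$
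for $w=\nabla l_i$, $\nabla^2l_i$ and $\nabla l_i\nabla l_i^T$. Hence $E\nabla l_i=0$, $E\nabla^2l=-NI$, and $I_N$ is equicontinuous. Letting $\theta'\to\theta$ in Assumption 1 gives $I\succeq4c_0\mathrm{Id}$.

*Coupling.* Let $S$ be a sum of independent centred vectors of norm at most $\tau$, and let $Z$ be centred Gaussian with the same covariance. Zaitsev (1987) proved that, for Borel sets $\mathcal A$ and $\lambda>0$,
$$\mathrm{pr}(S\in\mathcal A)\le\mathrm{pr}\{\operatorname{dist}(Z,\mathcal A)\le\lambda\}+C_d\,e^{-\lambda/(C_d\tau)}.$$
By Strassen's theorem, the last term bounds $\mathrm{pr}(|S-Z|>\lambda)$ for some coupling.

Apply this to the normalized sum of the scores, each truncated at level $t$ and recentred. Take $(t,\lambda)=(\rho,\rho^2/\sqrt N)$ in the smooth case and $(N^{1/3},N^{-1/7})$ otherwise. Some score is truncated with probability $o(N^{-A})$, respectively $O(N^{-1/3})$. Truncation changes the mean and covariance by $O(N^{-1/2})$, which we absorb in $\delta$ after rescaling $Z$. Rosenthal's inequality, respectively Chebyshev's, controls $\hat I(\theta)-I$ and $N^{-1}\nabla^2l(\theta)+I$.

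*Derivatives near $\theta$.* Under Assumption 2, take $r=N^{-1/4}$. Markov's inequality gives (E2) if $\delta\to0$ slowly enough, and we put $\rho=\log(1/\delta)$.

In the smooth case we use powers of the density, as in Ibragimov and Has'minskii (1981). Let $u_i=f_i^{1/q}$, with $q$ large. Its $\theta$-derivatives up to order $k$ are bounded in $L^q(dy)$. By Morrey's inequality on the convex body $\Theta$, the $C^{k-1,1-d/q}(\Theta)$ norm $W_i(y)$ of $u_i(y;\cdot)$ satisfies $\int W_i^q\,dy\le C$.

Thus $W_i(y_i)\le\rho\,u_i(y_i;\theta)$ for all $i\le N$, except with probability $CN\rho^{-q}$. On this event, $u_i\ge u_i(\theta)/2$ on the ball of radius $r$. On that ball $|\nabla^jl_i|\le C\rho^j$, and $\nabla^2l_i$ varies by at most $C\rho^3r^{1-d/q}=o(\delta)$. This gives (E2) and (E4).

*Global bound.* Cover $\Theta$ by $O(N^d)$ cells of diameter at most $1/N$, and choose a point $\theta''$ in each. By Assumption 1,
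$$E_\theta\, e^{\{l(\theta'')-l(\theta)\}/2}\le e^{-c_0N|\theta''-\theta|^2/2}.$$
In the smooth case, $f_i^{1/2}\le f_i^{1/2}(\theta'')+CW_i^{q/2}/N$ on the cell. Each factor of the expectation then increases by at most $C/N$, so the bound holds, up to a constant, for the supremum over the cell. Under Assumption 2, $l$ varies by at most $\log N$ on every cell, except with probability $O(1/\log N)$. Markov's inequality and a union bound give (E3). ∎

### A.2 The conditional Gaussian problem

For $G\in K_0$, define
$$Q_I(G,S)=\sup_{t\in K-G}\{2\langle S,t\rangle-\langle t,It\rangle\}\ge0.$$
This function is convex in $S$. Since $K-G$ is convex and contains zero, replacing $t$ by $t/\lambda$ shows that, for $\lambda\ge1$,
$$I/\lambda\preceq I'\preceq\lambda I\quad\Longrightarrow\quad Q_I/\lambda\le Q_{I'}\le\lambda Q_I.\tag{2}$$

Let $I_0=\pi I\pi$, acting on $L$. Put $R=\pi^\perp I\pi I_0^{-1}$ and $\Sigma=(\pi^\perp-R\pi)I\pi^\perp$. If $Z\sim\mathcal N(0,I)$, then $Y=\pi^\perp Z-R\pi Z$ has law $\mathcal N(0,\Sigma)$ on $L^\perp$ and is independent of $\pi Z$.

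Call $(G,s)\in K_0\times L$ *complementary* if $\langle s,t-G\rangle\le0$ for all $t\in K_0$. This means that the $\psi$-component of $s$ is zero and that the matrix parts satisfy $s\preceq0$ and $Gs=0$.

Each $x\in L$ equals $G(x)+I_0^{-1}s(x)$ for a unique complementary pair, where $G(x)$ is the $I_0$-projection of $x$ on $K_0$. The pair is Lipschitz in $x$. It is also recovered from $D(x)=G(x)+s(x)$ by Euclidean projection. Hence $D$ is a bi-Lipschitz bijection of $L$.

Let $\mu(x)$ be the minimum of $1$ and the absolute values of the eigenvalues of the untested matrix part of $D(x)$. Adding a multiple of the identity shifts all these eigenvalues equally. By Fubini's theorem in the variable $D(x)$, the set $\{\mu\le u\}$ therefore has volume at most $Cu\varrho^d$ in any ball of radius $\varrho\ge1$. Consequently, for $0<a<1$,
$$\int_{\text{ball}}\min\{1,a/\mu(x)\}\,dx\le C\varrho^d\,a\,\{1+\log(1/a)\}.\tag{3}$$

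For $v\in L^\perp$, let $m_x(v)=Q_I\{G(x),s(x)+v\}$ if this is positive, and $m_x(v)=\langle v,e\rangle$ otherwise. In the second case $\langle v,e\rangle\le0$, because positive multiples of $e$ belong to $K-G$. Also $Q_I\{G(x),s(x)\}=0$, because $\pi K=K_0$.

Write $a\approx_\gamma b$ if either $a=b\le0$, or $a,b>0$ and $|a/b-1|\le\gamma$.

**Lemma 2.** *Let $V\sim\mathcal N(v_0,\Sigma)$, $c\in\mathbb R$ and $0<\gamma\le1/4$. Outside an event depending only on $V$, of probability at most $C\gamma(1+|v_0|)$, the following holds. If $|v-V|\le\gamma$ and $a\approx_\gamma m_x(v)$, then $a-c$ and $m_x(V)-c$ are nonzero and have the same sign. In particular, $m_x(V)$ has no atoms.*

*Proof.* The set $\mathcal A_c=\{m_x\le c\}$ is convex. Indeed, it equals $\{Q_I\le c\}$ for $c\ge0$, and $\{Q_I=0,\ \langle v,e\rangle\le c\}$ for $c<0$.

Put $c_\pm=c(1+2\gamma)^{\pm1}$ if $c>0$, and $c_\pm=c$ otherwise. The conclusion holds unless $V\in\mathcal A_{c_+}\setminus\mathcal A_{c_-}$, or $V$ is within $\gamma$ of $\partial\mathcal A_{c_+}$, of $\partial\mathcal A_{c_-}$ or of the hyperplane $\langle v,e\rangle=c$. The Gaussian perimeters of convex sets are bounded in terms of the dimension (Ball, 1993), so these neighbourhoods have probability $O(\gamma)$.

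For $c>0$, convexity and $Q_I\{G(x),s(x)\}=0$ give $\mathcal A_{c_+}\subset\lambda\mathcal A_{c_-}$, with $\lambda=(1+2\gamma)^2$. By Pinsker's inequality, the laws of $V$ and $V/\lambda$ differ in total variation by at most $C\gamma(1+|v_0|)$. This bounds the remaining probability. ∎

The function $m_x$ is not continuous in $x$. The next lemma replaces continuity by an automorphism of the cone.

**Lemma 3.** *Suppose that $\gamma=|x'-x|/\mu(x)$ is smaller than a suitable constant. For each $v'\in L^\perp$ there is $v\in L^\perp$ with $|v-v'|\le C\gamma|v'|$ and $m_{x'}(v')\approx_{C\gamma}m_x(v)$.*

*Proof.* Work in one block, restricted to its untested indices. Write $G,s,G',s'$ for the matrix parts at $x$ and $x'$, and $\mu=\mu(x)$. In a suitable orthonormal basis,
$$G=\begin{pmatrix}a&0\\0&0\end{pmatrix},\quad -s=\begin{pmatrix}0&0\\0&w\end{pmatrix},\quad G'=\begin{pmatrix}a'&f^T\\f&*\end{pmatrix},\quad -s'=\begin{pmatrix}*&*\\ *&w'\end{pmatrix}.$$
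Here $a,w\succeq\mu\,\mathrm{Id}$, and $a'-a$, $w'-w$ and $f$ are $O(\gamma\mu)$. Thus $a',w'\succeq(\mu/2)\mathrm{Id}$. Since $G's'=0$, the rank of $G'$ equals the size of $a$. Its lower right block is therefore $fa'^{-1}f^T$. Define
$$U=\begin{pmatrix}a'^{1/2}a^{-1/2}&0\\ fa'^{-1/2}a^{-1/2}&w'^{-1/2}w^{1/2}\end{pmatrix}.$$
Then $UGU^T=G'$. The first block column of $U$ lies in the range of $G'$, hence in the kernel of $s'$, so $U^Ts'U=s$. Since $\|a'^{1/2}-a^{1/2}\|\le\|a'-a\|/\sqrt\mu$, and likewise for $w$, we have $\|U-\mathrm{Id}\|\le C\gamma$.

Assemble the blocks, with the identity on the tested indices, and put $\mathcal U(\psi,\Gamma)=(\psi,U\Gamma U^T)$. This map and its adjoint preserve $K$, $L$, $L^\perp$ and $e$. Since $\psi$ is unconstrained in $K$, we have $K-G(x')=\mathcal U\{K-G(x)\}$. With $v=\mathcal U^Tv'$, it follows that
$$Q_I\{G(x'),s(x')+v'\}=Q_{\mathcal U^TI\mathcal U}\{G(x),s(x)+v\},\qquad\langle v,e\rangle=\langle v',e\rangle.$$
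Now apply (2). ∎

### A.3 Proof of Theorem 1

The first two steps allow alternatives, for later use. Let $\theta\in\Theta^\circ$ and $h=\sqrt N\pi^\perp\theta$, with $|h|\le\log^2N$. Put $H=\rho+|h|$ and $I=I_N(\theta)$, and work on the good event.

*Step 1: the observed statistic.* By (E1) and (E2), $l(\tilde\theta)\ge l(\pi\theta)\ge l(\theta)-CH^2$. Then (E3) places $\tilde\theta$ within $r$ of $\theta$, and (E1) and (E2) give $\sqrt N|\tilde\theta-\theta|\le CH$.

Put $\tilde G=\sqrt N\tilde\theta$, $\tilde S=N^{-1/2}\nabla l(\tilde\theta)$ and $\tilde s=\pi\tilde S$. Then
$$\tilde S=Z-I(\tilde G-\sqrt N\theta)+O(\delta H).\tag{4}$$
As $\tilde\theta$ is interior to $\mathcal B$, the pair $(\tilde G,\tilde s)$ is complementary. It is the pair associated with $\tilde x=\tilde G+I_0^{-1}\tilde s$.

By (E3), $l$ attains its maximum over $\Theta$ within $r$ of $\theta$. On that ball, $2\{l(\tilde\theta+t/\sqrt N)-l(\tilde\theta)\}$ lies between the two quadratics $2\langle\tilde S,t\rangle-(1\pm C\delta)\langle t,It\rangle$. Their maximizers over $K-\tilde G$ have norm $O(H)$, so they correspond to points of the ball. By (2),
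$$M\approx_{C\delta}m_{\tilde x}(\pi^\perp\tilde S).\tag{5}$$
The error in (5) is relative, which is what allows us to treat very small values of the statistic.

*Step 2: the bootstrap statistic.* Given the data, apply Lemma 1 at $\tilde\theta$. Rescale its Gaussian vector to $Z^*\sim\mathcal N(0,I)$, at a cost $O(\delta\rho)$, and put $Y^*=\pi^\perp Z^*-R\pi Z^*$. On the bootstrap good event, $|a^*|\le CH\sqrt N$, and $S^\sharp=N^{-1/2}\nabla l^\sharp(\tilde\theta)$ satisfies
$$\pi S^\sharp=\tilde s,\qquad\pi^\perp S^\sharp=R\tilde s+Y^*+O(\delta H).$$
By (E3),
$$l^\sharp(\tilde\theta+t/\sqrt N)-l^\sharp(\tilde\theta)\le C\log N+CH|t|-c_0|t|^2,$$
which is negative for $|t|\ge\sqrt Nr$. The tilt does not change the Hessian, so the argument of Step 1 gives
$$M^*\approx_{C\delta}m_{\tilde x}(\pi^\perp S^\sharp).\tag{6}$$

*Step 3: conditioning.* Now let $\theta\in\Theta_0^\circ$. By (E3), $M\le C\log N$, so the truncation has no effect. Put $X=\sqrt N\theta+I_0^{-1}\pi Z$. From (4),
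$$\tilde x=X+O(\delta\rho),\qquad\pi^\perp\tilde S=R\tilde s+Y+O(\delta\rho).\tag{7}$$
Also $|s(X)|\le C\rho$ whenever $|\pi Z|\le\rho$.

Let $V=Rs(X)+Y$, and let $F_X$ be the conditional distribution function of $m_X(V)$ given $X$. It is continuous by Lemma 2. Hence $p_G=1-F_X\{m_X(V)\}$ is uniform on $[0,1]$ and independent of $X$.

Put $\gamma=C\delta\rho^2/\mu(X)$ and $\omega=\min\{1,\delta\rho^3/\mu(X)\}+\nu$. We may assume $\gamma$ small, since the bounds below are otherwise trivial. By (5)–(7) and Lemma 3,
$$M\approx_\gamma m_X(v),\qquad M^*\approx_\gamma m_X(v^*),$$
for some $v,v^*$ with $|v-V|\le\gamma$ and $|v^*-Rs(X)-Y^*|\le\gamma$.

Apply Lemma 2 to $Y^*$. It gives $\sup_c|\mathrm{pr}^*(M^*<c)-F_X(c)|\le C\omega$, and so $|\hat p-1+F_X(M)|\le C\omega$. On the good event, $\{\hat p\le\alpha\}$ therefore lies between the two events $\{F_X(M)\ge1-\alpha\pm C\omega\}$. Each has the form $\{M\ge c\}$, with $c$ a function of $X$. Applying Lemma 2 to $Y$, conditionally on $X$, we obtain
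$$E\{|\mathbf 1(\hat p\le\alpha)-\mathbf 1(p_G\le\alpha)|\mid X\}\le C\omega+C\,\mathrm{pr}(\text{good event fails}\mid X).\tag{8}$$

The density of $X$ is bounded. Integrating (8) and using (3) with $\varrho=C\rho$ gives
$$\Delta_N\le C\{\rho^{d+3}\delta\log(1/\delta)+\nu\}.$$
Lemma 1 now yields (i) and (ii).

For (iii), put $j=\lfloor\alpha(B+1)\rfloor$; the case $j=0$ is trivial. Given the data, the count in $\hat p_B$ is binomial with parameters $B$ and $\hat p$. Thus $\mathrm{pr}(\hat p_B\le\alpha)=\mathrm{pr}(\hat p<U_{(j)})$, where $U_{(j)}$ is the $j$th order statistic of $B$ independent uniform variables. Its mean is $j/(B+1)$. ∎

### A.4 Proof of Theorem 2

Fix $A$ and a small $\varepsilon>0$, take $\eta<\varepsilon/10$ in Lemma 1, and write $\phi=\mathbf 1(\hat p\le\alpha)$. Let $\zeta$ be a finitely supported signed measure on $\Theta_0^\circ$ of total variation at most one. Let $P_\zeta=\int P_\theta\,\zeta(d\theta)$, where $P_\theta$ is the law of the sample. We prove that, for large $N$ and uniformly in $\zeta$,
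$$\Big|\int(\phi-\alpha)\,dP_\zeta\Big|\le N^{-1/2+\varepsilon}\|P_\zeta\|+N^{-A}.\tag{9}$$

*Step 1: localization.* Partition $L$ into unit cubes $\mathcal C_j$ with centres $c_j$. Let $G_j$ be the Euclidean projection of $c_j$ on $K_0$, and put $\theta_j=G_j/\sqrt N$ and $z_j=c_j-G_j$. Let $\tau=C_1\sqrt{\log N}$.

Say that $\theta$ is *near* $j$ if $|\sqrt N\theta-G_j|\le\tau$ and $|z_j|\le\tau$. Let $\zeta_j$ be the restriction of $\zeta$ to such $\theta$. At most $N^d$ of the $\zeta_j$ are nonzero.

Let $\Omega_j$ be the event that $\tilde G+\tilde s\in\mathcal C_j$, that $|\tilde\theta-\theta_j|\le r/2$, and that (E2) and (E4) hold at $\theta_j$ with $r/2$ and $2\delta$ in place of $r$ and $\delta$. These events are disjoint.

Choose $C_1$ large in terms of $A$. By (E3), (4) and the Gaussian tail of $Z$, under each $\theta\in\Theta_0^\circ$ some $\Omega_j$ with $\theta$ near $j$ occurs, except with probability $O(N^{-A-1})$. Hence
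$$\Big\|P_\zeta-\sum_j\mathbf 1_{\Omega_j}P_{\zeta_j}\Big\|=O(N^{-A-1}).$$
Call a term *negligible* if it is $O(N^{-A-d-1})$. It suffices to prove, for each $j$, that
$$\Big|\int_{\Omega_j}(\phi-\alpha)\,dP_{\zeta_j}\Big|\le N^{-1/2+\varepsilon}|P_{\zeta_j}|(\Omega_j)+\text{negligible}.\tag{10}$$

*Step 2: expansion of the mixture.* Put $I=I_N(\theta_j)$ and $S=N^{-1/2}\pi\nabla l(\theta_j)$, and define
$$\mathcal S=\{z\in L:D(G_j+I_0^{-1}z)\in\mathcal C_j\}.$$
This set is a bi-Lipschitz image of a cube. It contains a cube $\mathcal O'$ of fixed size centred at $z_j$, and the $u$-neighbourhood of its boundary has volume $O(u)$ for $u\le1$. On $\Omega_j$, (E2) shows that $S$ is within $O(\delta)$ of $\mathcal S$. Let $\mathcal O$ be a ball of fixed radius about $z_j$ containing the unit neighbourhood of $\mathcal S$.

Write $\theta=\theta_j+t/\sqrt N$ for $\theta$ near $j$, so that $t\in L$ and $|t|\le\tau$. On $\Omega_j$, the likelihood ratio of $\theta$ to $\theta_j$ is at most $e^{C\tau^2}=N^{C_2}$, where $C_2$ depends on $A$ but not on $k$. Take $k$ large in (E4). Taylor expansion of $l$, and then of the exponential, shows that this ratio equals
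$$e^{\langle t,S\rangle-\langle t,It\rangle/2}\{1+\mathcal P(t)\}+\text{negligible}.$$
Here $\mathcal P$ is a random polynomial of bounded degree $k'\ge1$, with coefficients $O(\delta)$. Define
$$w(z)=\int e^{\langle t,z\rangle-\langle t,It\rangle/2}\,\zeta_j(dt).$$
Multiplying by a coordinate of $t$ amounts to differentiating $w$. On $\Omega_j$, we thus have
$$\frac{dP_{\zeta_j}}{dP_{\theta_j}}=w(S)+O\big(\delta\|w\|_{C^{k'}(\mathcal O)}\big)+\text{negligible}.\tag{11}$$

*Step 3: comparison of norms.* Let $n=\lceil C_3\log N/\log\log N\rceil$. Then $(C\tau)^n/n!=N^{-C_3/2+o(1)}$. For large $C_3$, the Taylor polynomial of $w$ of degree $n$ at $z_j$ therefore approximates $w$ in $C^{k'}(\mathcal O)$ to within any prescribed power of $1/N$.

Every polynomial $P$ of degree at most $n$ satisfies $\|P\|_{C^{k'}(\mathcal O)}\le C^n\|P\|_{L^1(\mathcal O')}$. To see this, expand $P$ in products of Legendre polynomials on $\mathcal O'$, which are bounded with their derivatives by $C^n$ on $\mathcal O$. Since $C^n=N^{o(1)}$,
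$$\|w\|_{C^{k'}(\mathcal O)}\le N^{o(1)}\kappa+\text{negligible},\qquad\kappa=\int_{\mathcal O'}|w|.\tag{12}$$

*Step 4: coupling.* Apply Lemma 1 at $\theta_j$, with $\nu=N^{-A-d-C_2-2}$. Let $q_j$ be the density of $\pi Z$ at $z_j$. On $\mathcal O$, this density is within a factor $e^{O(\tau)}=N^{o(1)}$ of $q_j$.

On the good event, $|S-\pi Z|\le\delta$. By (7), $\Omega_j$ coincides there with $\{\pi Z\in\mathcal S\}$, unless $\pi Z$ is within $O(\delta\rho)$ of $\partial\mathcal S$. Hence (11) and (12) give
$$E_{\theta_j}\Big|\mathbf 1_{\Omega_j}\frac{dP_{\zeta_j}}{dP_{\theta_j}}-w(\pi Z)\mathbf 1(\pi Z\in\mathcal S)\Big|\le\delta\rho N^{o(1)}q_j\kappa+\text{negligible}.\tag{13}$$
In particular, since $\mathcal O'\subset\mathcal S$,
$$|P_{\zeta_j}|(\Omega_j)\ge N^{-o(1)}q_j\kappa-\text{negligible}.$$

Next, $p_G$ is uniform and independent of $\pi Z$. Using (8), (12) and (3) on a ball of fixed radius, we get
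$$|E_{\theta_j}\{(\phi-\alpha)w(\pi Z)\mathbf 1(\pi Z\in\mathcal S)\}|\le\delta\rho^3N^{o(1)}q_j\kappa+\text{negligible}.$$
Combine this with (13) and the lower bound on $|P_{\zeta_j}|(\Omega_j)$. Since $\delta\rho^3=N^{-1/2+10\eta}$, we obtain (10), and hence (9).

*Step 5: duality.* Put $\gamma=N^{-1/2+\varepsilon}$. The functions $a$ of the sample with $|a|\le\gamma$ form a weak-\* compact convex subset of $L^\infty$. By the minimax theorem and (9),
$$\min_{|a|\le\gamma}\sup_\zeta\int(\phi-\alpha-a)\,dP_\zeta=\sup_\zeta\Big\{\int(\phi-\alpha)\,dP_\zeta-\gamma\|P_\zeta\|\Big\}\le N^{-A}.$$
A minimizer $a$ satisfies $|E_\theta(\phi-\alpha-a)|\le N^{-A}$ on $\Theta_0^\circ$. Define
$$\phi_N=\frac{\alpha}{\alpha+N^{-A}}\left\{\alpha+\frac{\phi-\alpha-a}{1+\gamma/\min(\alpha,1-\alpha)}\right\}.$$
This function takes values in $[0,1]$ and differs from $\phi$ by $O(\gamma+N^{-A})$. Its null expectation lies in $[\alpha-2N^{-A},\alpha]$. Finally, let $A\to\infty$ and $\varepsilon\to0$ slowly with $N$, and take $\phi_N=\alpha$ for the finitely many remaining $N$. ∎

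### A.5 Proof of Theorem 3

(i) Put $h=\sqrt N\pi^\perp\theta_N$. If $|h|>\log^2N$, then (E3) gives $\mathrm{LRT}>\log^2N$, so $\hat p=0$. Otherwise Steps 1 and 2 of A.3 apply. With $|S|_P^2=\langle S,PS\rangle$, we have
$$Q_I(\tilde G,S)\le|S|^2_{I^{-1}}=|\pi S|^2_{I_0^{-1}}+|\pi^\perp S-R\pi S|^2_{\Sigma^{-1}}.$$
By (6), the bootstrap statistic is thus at most $|\tilde s|^2_{I_0^{-1}}+|Y^*|^2_{\Sigma^{-1}}+O(\delta H^2)$. Taking $t=\sqrt N\theta_N-\tilde G$ in the definition of $Q_I$, and using (4) and (5), gives
$$\mathrm{LRT}\ge|\tilde s|^2_{I_0^{-1}}+|Y+\Sigma h|^2_{\Sigma^{-1}}-|Z|^2_{I^{-1}}-O(\delta H^2).$$
The difference between these bounds tends to infinity in probability, because $|h|\to\infty$ and $\delta H^2=o(1+|h|^2)$.

(ii) Here $L^\perp$ is spanned by $e$, and $m_x$ is nondecreasing. Thus $p_G=1-\Phi(Y/\Sigma^{1/2})$ under $\pi\theta_N$. By (E1) and (E2), the likelihood ratio of $\theta_N$ to $\pi\theta_N$ equals $\exp(h\langle Z,e\rangle-h^2\langle e,Ie\rangle/2)+o_p(1)$. Both terms have mean one and the second is uniformly integrable, so the approximation holds in $L^1$. Together with (8), this gives the power formula.

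For the upper bound, pass to a subsequence along which $I$ converges. The experiments at $\pi\theta_N+t/\sqrt N$, $t\in K$, converge to the Gaussian shift $Z\sim\mathcal N(It,I)$. Any limiting power function is that of a test in this experiment (van der Vaart, 1998, Theorem 15.1). This test is similar on $K_0$, which has interior points in $L$. By completeness, it has conditional level $\alpha$ given $\pi Z$. The Neyman–Pearson lemma then shows that the one-sided test based on $Y$ is most powerful.

(iii) With probability tending to one, $s(X)=0$, and the smallest untested eigenvalue of $G(X)$ tends to infinity in probability. Let $K^\infty\supset K-G(X)$ be the cone of directions whose tested principal submatrix is positive semidefinite. For $t\in K^\infty$ and $\gamma>0$, a Schur complement shows that $t+\gamma e\in K-G$ once that eigenvalue is large.

Hence $Q_I\{G(X),\cdot\}$ is approximated, uniformly on compact sets, by the supremum $Q^\infty$ of the same quadratic over $K^\infty$. Pass to a subsequence along which $I$ converges. The law of $Q^\infty(Y)$ is chi-bar-square, with mass at least $1/2$ and a positive density on $(0,\infty)$. By (5), (7) and (8), both tests agree asymptotically with the test comparing $Q^\infty(Y)$ with its $(1-\alpha)$-quantile. Contiguity gives the last assertion. ∎

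### A.6 Proof of Proposition 1

(i) Let $F$ be a $C^2$ function that grows at most exponentially, together with its derivatives. Gaussian integration by parts along $\sqrt{1-t}\,b+\sqrt t\,b'$ gives $\nabla_\Gamma EF(b)=\frac12E\nabla^2F(b)$ for every $\Gamma\succeq0$, the right side being projected on the block diagonal matrices.

Thus a derivative of $f_i$ of order at most $k$ is the average over $b$ of derivatives of the conditional density of order at most $2k$. Each of these is the conditional density times a polynomial in $y-g$, $\sigma^{-2}$ and the derivatives of $g$. Therefore $\nabla^jf_i/f_i$ is the conditional expectation, given $y_i$, of a variable with bounded moments of all orders. Jensen's inequality concludes.

(ii) Fix $x$, and let $\mathcal M$ be the image of $h=h(x,\cdot)$. It is a submanifold of Lebesgue measure zero.

*Identifiability.* Suppose that $\theta$ and $\theta'$ give the same law, with $\sigma\le\sigma'$. By Fourier transform, the law of $h(\beta+b)$ is that of $h(\beta'+b')$ convolved with $\mathcal N\{0,(\sigma'^2-\sigma^2)\mathrm{Id}\}$. It is carried by $\mathcal M$, so $\sigma=\sigma'$. Injectivity of $h$ then gives $\theta=\theta'$.

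*Information.* Suppose that the derivative of the density in a direction $(a,s,P)$ of $(\beta,\sigma^2,\Gamma)$ vanishes. Taking Fourier transforms gives, for $\varphi(y)=e^{i\langle\xi,y\rangle}$,
$$E\big[\{\langle a,\nabla(\varphi\circ h)\rangle+\tfrac12\langle P,\nabla^2(\varphi\circ h)\rangle+\tfrac s2(\Delta\varphi)\circ h\}(\beta+b)\big]=0.$$
By Fourier inversion and approximation, this holds for all $\varphi\in C_c^2(\mathbb R^J)$.

Take $\varphi=\chi F^2$, where $F$ vanishes on $\mathcal M$ near $h(\beta)$ with nonzero gradient, and $\chi\ge0$ is a cutoff with $\chi\{h(\beta)\}>0$. Then $\varphi\circ h=0$, and $\Delta\varphi=2\chi|\nabla F|^2$ on $\mathcal M$. As $\beta$ is in the support of $\beta+b$, we get $s=0$.

Since $h$ is an embedding, $\varphi\circ h$ can be any function in $C^2_c(\mathbb R^p)$. Approximating $u\mapsto e^{i\langle\xi,u\rangle}$ gives $i\langle a,\xi\rangle-\xi^TP\xi/2=0$ for all $\xi$. Hence $a=0$ and $P=0$.

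*Uniformity.* Suppose that the ratio of the Hellinger distance to $|\theta-\theta'|$ tends to zero along a sequence $(x,\theta,\theta')$. Pass to a subsequence along which these points and the direction of $\theta-\theta'$ converge. Fatou's lemma contradicts identifiability if the limits of $\theta$ and $\theta'$ differ. It contradicts invertibility of the information if they coincide. ∎

### A.7 Proof of Theorem 4

Take $y_i=\sum_{k=1}^{2n}(\beta_k+b_{ik})z_k+\varepsilon_i\in\mathbb R^J$, with $J>2n$ and $\Gamma$ diagonal. The $z_k$ are unit vectors, orthogonal except that $\langle z_{2j-1},z_{2j}\rangle=2^{-1/2}$. We test the variances of even index. Proposition 1 applies. Let $\theta_0=(0,1,0)$ be interior to $\mathcal B$, and let $\Theta^\circ$ contain a neighbourhood of it in $K$.

At $\theta_0$, the efficient information for the variances is the quadratic form
$$\gamma\mapsto\tfrac12\Big\{\Big\|\sum_k\gamma_kz_kz_k^T\Big\|_F^2-\Big(\sum_k\gamma_k\Big)^2\Big/J\Big\}.$$
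Let $\theta_N\to\theta_0$ be any null sequence with $\sqrt N\Gamma_N\to G$. Let $\xi$ be standard Gaussian for this metric. By (4) and (5), $\mathrm{LRT}$ converges in law to the squared distance from $G+\xi$ to the null cone, minus its squared distance to the full cone. Jointly, $\sqrt N\tilde\Gamma$ converges to the projection of $G+\xi$ on the null cone.

As $J\to\infty$, this problem tends to $n$ orthogonal copies of a planar one. There the null cone is a ray $\mathbb R_+u$, with $|u|=1$, and the full cone is a wedge of angle $\arccos(1/2)=60^\circ$ having this ray as an edge. Let $T$ be the planar statistic, and $\bar T(h)=E\,T(hu+\xi)$.

For $h\ge0$ we have $0\le T(hu+\xi)\le|\xi|^2$, so all variances are bounded. The mean squared length of the projection of $\xi$ is $1/2+1/3$ for the wedge and $1/2$ for the ray. Thus $\bar T(0)=1/3$. By dominated convergence, $\bar T(h)\to1/2$ as $h\to\infty$.

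(i) Choose $h$ with $\bar T(h)>\bar T(0)$, and let $G$ equal $hu$ in each plane. Put $t=n\{\bar T(h)+\bar T(0)\}/2$. For large $n$, Chebyshev's inequality shows that the limit statistic exceeds $t$ with probability greater than $1-\varepsilon$ at $G$. At zero, it is at least $t$ with probability less than $\alpha$. These strict inequalities persist for large finite $J$.

By consistency at $\theta_0$ and contiguity, $\mathrm{pr}^*(\mathrm{LRT}^*\ge t)<\alpha$ with probability tending to one under $(0,1,G/\sqrt N)$. The test then rejects whenever $\mathrm{LRT}>t$.

Under $\theta_0$, the estimated Cholesky coefficients are $O_p(N^{-1/4})$. The shrinked bootstrap therefore resamples from $\Gamma=0$ with probability tending to one, and it is consistent at $\theta_0$.

(ii) In each plane, the restricted estimate converges to $(h+\xi_1)_+$, with $\xi_1$ standard normal. Put $T_1(h)=E\,\bar T\{(h+\xi_1)_+\}$.

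We claim that $\bar T(h)>T_1(h)$ for some $h$. Otherwise $\bar T$ would be a bounded submartingale along the Gaussian random walk reflected at zero. This walk reaches zero almost surely, so optional stopping would give $\bar T\le\bar T(0)$, which is false.

For such an $h$, take $t=n\{\bar T(h)+T_1(h)\}/2$. For large $n$, Chebyshev's inequality shows that, with probability greater than $1-\varepsilon$, the limit statistic exceeds $t$ while the bootstrap probability of $[t,\infty)$ is less than $\alpha$. By the portmanteau theorem, this persists for large $J$ and then for large $N$. The random bootstrap parameter is covered because the convergence above holds along every sequence. ∎

### A.8 Proof of Proposition 2

Each individual gives one binary response with conditional log-odds $x_i(\beta+b_i)$, where $b_i\sim\mathcal N(0,\gamma)$. We test $\gamma=0$. Assumption 3($k$) holds because the success probabilities are smooth and bounded away from $0$ and $1$.

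(i) Take $x_i=1$, $\beta=1$ known, and $\gamma$ in a small interval. The success probability has a nonzero derivative at $\gamma=0$, so Assumption 1 holds. The p-value $\hat p$ is a function of the binomial count $\sum_iy_i$. Its law therefore has an atom of mass at least $cN^{-1/2}$, and $\Delta_N$ is at least half that mass.

(ii) Let $x_i$ alternate between $1$ and $\sqrt2$, and let $\Theta^\circ$ contain a neighbourhood of $(\beta,\gamma)=(1,0)$ in $K$. At that point, the ratio of the $\gamma$- and $\beta$-derivatives of the success probability is $-(x/2)\tanh(x/2)$. This ratio differs for the two values of $x$. Hence Assumption 1 holds if $\mathcal B$ is small.

The success counts $(k_1,k_2)$ of the two groups are sufficient for $(\beta,\gamma)$. Under the null hypothesis, their probability is proportional to $\binom{N_1}{k_1}\binom{N_2}{k_2}e^{\beta(k_1+\sqrt2k_2)}$, where $N_1$ and $N_2$ are the group sizes. The exponents $k_1+\sqrt2k_2$ are distinct, so these functions of $\beta$ are linearly independent. An exactly similar test thus satisfies $E(\phi\mid k_1,k_2)=\alpha$. By sufficiency, its power is $\alpha$ everywhere. ∎
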